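# A one-page proof of the Chen–Chen criterion for infinite collisions on a comb

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Chen proved that two independent simple random walks on a wedge comb collide infinitely often if $\sum_n 1/\breve f(n)=\infty$, where $\breve f$ is the running maximum of the tooth lengths. We prove this with one explicit supermartingale. The proof also allows the teeth to be arbitrary finite trees. The same method gives a resistance criterion on general graphs. We also give a short proof of Chen and Chen's theorem on triple collisions.

## 1. The theorem and its background

Let $f:\mathbb Z\to[0,\infty)$. The wedge comb $\mathrm{Comb}(\mathbb Z,f)$ has vertex set $\{(n,k)\in\mathbb Z^2:|k|\le f(n)\}$. Its edges are the vertical unit edges between these vertices and the horizontal unit edges of the *backbone* $\mathbb Z\times\{0\}$. Put
$$\breve f(n)=1\vee\max_{|i|\le n}f(i),\qquad n\ge 0 .$$
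Two discrete-time walks $X,Y$ *collide* at time $t$ if $X_t=Y_t$.

**Theorem 1.** *Let $G$ be $\mathrm{Comb}(\mathbb Z,f)$, or more generally any tree obtained from the backbone $\mathbb Z$ by attaching at each $n$ a finite rooted tree of height at most $f(n)$. If*
$$\sum_{n\ge1}\frac1{\breve f(n)}=\infty,$$
*then two independent simple random walks on $G$, started at even distance from each other, almost surely collide infinitely often.*

For $\mathrm{Comb}(\mathbb Z,f)$ this is the main theorem of Chen and Chen [4, Theorem 1.1]. It applies, for example, when $f(n)+f(-n)=O(n\log n)$.

**Previous results.** Krishnapur and Peres [9] showed that on the comb with infinite teeth there are only finitely many collisions. Chen, Wei and Zhang [3] proved that there are infinitely many for teeth shorter than $|n|^{1/5}$. Barlow, Peres and Sousi [2] gave a Green function criterion which covers teeth of linear length. They also showed that teeth of length $|n|^\alpha$ with $\alpha>1$ give finitely many collisions.

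The only earlier proof of the full series criterion that I know is the one in [4]. It has four stages:

1. a local time estimate for the difference of the horizontal coordinates;
2. upper and lower bounds on a collision probability inside a tooth, using Green functions and the FKG inequality;
3. a weighted second moment argument;
4. a conditional Borel–Cantelli argument over geometric scales.

Tang, Wang and Wu [11] adapt that proof to one-sided combs. De Ambroggio, Ng, Nitzschner and Scali [7] refine it with heat kernel estimates for the particular profiles $|n|\log^\gamma(|n|\vee1)$, and obtain infinitely many collisions for all $\gamma\le2$. So the series condition is not necessary. We do not recover their range $1<\gamma\le 2$.

**What is new.** The main contribution is the proof in Section 2, which uses none of the four stages. The only result it quotes is that a nonnegative supermartingale is almost surely bounded. It also gives the extension to tree-shaped teeth, with no bound on degrees or volumes. Sections 3 and 4 are complements and are not needed for Theorem 1.

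The Lemma below is the classical Lyapunov criterion for recurrence, going back to Foster [8], applied to the pair of walks. Potential functions of two walkers were used to bound meeting times on finite graphs by Aldous [1] and by Coppersmith, Tetali and Winkler [5]. The use of killed Green functions for collisions is due to [2]. The new ingredient is the Lyapunov function (3).

## 2. Proof of Theorem 1

Write $d$ for graph distance and
$$\Delta\varphi(x)=\sum_{z\sim x}\bigl(\varphi(z)-\varphi(x)\bigr).$$
A function $\varphi$ is *superharmonic at $x$* if $\Delta\varphi(x)\le0$, that is, if $\mathbf E_x\varphi(X_1)\le\varphi(x)$. This property is preserved by minima and by convergent sums with nonnegative weights.

Call a function $h(x,y)$ of two vertices **good** if it is symmetric and $h(\cdot,y)$ is superharmonic at every $x\ne y$.

**Lemma.** *Let $G$ be an infinite, connected, locally finite, bipartite graph. Suppose there is a good function $H\ge0$ such that $\{(x,y):H(x,y)\le K\}$ is finite for every $K$. Then two independent simple random walks started at even distance almost surely collide infinitely often.*

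*Proof.* The distance between the walks stays even. If they start at $x\ne y$, then $Y_1\ne x$ by parity. Averaging first over $X_1$ and then over $Y_1$ gives
$$\mathbf E\,H(X_1,Y_1)\le \mathbf E\,H(x,Y_1)\le H(x,y).$$
Let $T=\inf\{t\ge0:X_t=Y_t\}$. Then $H(X_{t\wedge T},Y_{t\wedge T})$ is a nonnegative supermartingale, so it is almost surely bounded. On $\{T=\infty\}$ this confines $X$ to a finite set forever, which has probability zero. Hence $T<\infty$ almost surely, from every starting pair at even distance. By the Markov property, for each $s$ there is almost surely a collision at some time $t\ge s$. ∎

We now construct $H$ on the tree $G$ of Theorem 1. For a vertex $x$, let $u(x)\in\mathbb Z$ be the nearest backbone vertex and let $v(x)\le f(u(x))$ be the distance to it. On the wedge comb, $u(n,k)=n$ and $v(n,k)=|k|$. Write
$$r=r(x,y)=\max\{|u(x)|,|u(y)|\}.$$

**Step 1: a good function for each scale.** For integers $N\ge1$ put
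$$
\varphi_N(x,y)=d(x,y)-v(x)-v(y)+\frac{u(x)u(y)}N,
\qquad
h_N(x,y)=\begin{cases}\varphi_N(x,y),& r<N,\\ N,& r\ge N.\end{cases}
\tag{1}
$$
We claim that $h_N$ is good. It is clearly symmetric. Fix $y$ and let $b=u(y)$. If $|b|\ge N$, then $h_N(\cdot,y)$ is constant, so assume $|b|<N$.

First, $\varphi_N(\cdot,y)$ is harmonic at every $x\neq y$, because of three identities.

- $\Delta d(\cdot,y)(x)=\deg x-2$. In a tree, one neighbour of $x$ is closer to $y$ and the others are farther.
- $\Delta v(x)=\deg x-2$. Off the backbone, one neighbour is lower and the others are higher. On the backbone, two neighbours are level and the others are higher.
- $\Delta u(x)=0$. The function $u$ is constant on each tooth and linear along the backbone.

Next, the convex function $\psi(a)=|a-b|+ab/N$ equals $N$ at $a=\pm N$. So $\psi(a)\le N$ for $|a|<N$, and $\psi(a)\ge N$ for $|a|\ge N$. Also $\varphi_N(x,y)\le\psi(u(x))$ by the triangle inequality, with equality whenever $u(x)\ne b$. Therefore
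$$h_N(\cdot,y)=\min\{\varphi_N(\cdot,y),\,N\}.$$
This is superharmonic at every $x\ne y$, which proves the claim.

**Step 2: summing over scales.** Let $F=\breve f$ if $\breve f$ is unbounded, and $F(n)=\breve f(n)+n$ otherwise. In both cases $F\ge\breve f$ is nondecreasing, $F(n)\to\infty$, and $\sum_n 1/F(n)=\infty$. The weights
$$w_N=\frac1{F(N-1)}-\frac1{F(N)}\ge0$$
therefore satisfy
$$
\sum_{N>n}w_N=\frac1{F(n)},\qquad\quad \sum_{N\ge1}Nw_N=\sum_{n\ge0}\frac1{F(n)}=\infty .
\tag{2}
$$
Define
$$
H(x,y)=2+\sum_{N\ge1}w_N\,h_N(x,y).
\tag{3}
$$
The series converges, since $h_N(x,y)$ is bounded in $N$ for fixed $x,y$. By Step 1, $H$ is good.

For $N>r$ we have $d(x,y)+u(x)u(y)/N\ge0$. Indeed, if $u(x)u(y)<0$, then $d(x,y)\ge|u(x)|\ge|u(x)u(y)|/N$. Hence
$$h_N(x,y)\ge-v(x)-v(y)\ge-2F(r)\qquad\text{for }N>r.$$
By the first identity in (2),
$$
H(x,y)\ \ge\ 2+\sum_{N\le r}Nw_N-2F(r)\sum_{N>r}w_N\ =\ \sum_{N\le r}Nw_N .
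$$
The right side is nonnegative, and by the second identity in (2) it tends to infinity with $r$. Only finitely many pairs $(x,y)$ have a given value of $r$. So the Lemma applies, and Theorem 1 is proved. ∎

## 3. The same argument on an arbitrary graph

Formula (1) has a simple origin: $(N-h_N)/2$ is the Green kernel of the walk killed on leaving $\{|u|<N\}$. Replacing these sets by balls gives a general criterion.

**Theorem 2.** *Let $G$ be an infinite, connected, locally finite graph with a root $o$, and write $|x|=d(o,x)$. Let $R_N$ be the effective resistance between $o$ and $\{x:|x|\ge N\}$. If*
$$\sum_{N\ge1}\frac{R_N}{N^2}=\infty,$$
*then two independent simple random walks started at the same vertex almost surely collide infinitely often.*

The case $\limsup R_N/N>0$ follows from the criterion of [2]. I have not found the series condition in the literature. Theorem 2 does not subsume the criterion of [2], which also applies to graphs of smaller resistance, such as $\mathbb Z^2$.

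*Proof.* Let $B_N=\{x:|x|<N\}$. Let $g_N(x,y)$ be the expected number of visits to $y$ by a walk from $x$ before it leaves $B_N$, divided by $\deg y$. We use the following basic facts [10, Chapter 2]:

- $g_N$ is symmetric and nonnegative, and vanishes off $B_N\times B_N$;
- $\Delta g_N(\cdot,y)=-\mathbf 1_{\{y\}}$ on $B_N$;
- $g_N(o,o)=R_N$.

The first fact gives $\Delta g_N(\cdot,y)\ge0$ outside $B_N$. Together with the second, this shows that $R_N-g_N$ is good.

Moreover, $g=g_N(\cdot,y)$ changes by at most $1$ along an edge. To see this, let $x\sim z$ with $g(x)>g(z)$, and sum $-\Delta g$ over $A=\{g\ge g(x)\}\subseteq B_N$. The drops of $g$ along the edges leaving $A$ add up to at most $1$, and all are positive. So $g(x)-g(z)\le1$.

Now put $r=\max\{|x|,|y|\}$. Using this bound in each variable gives $|R_N-g_N(x,y)|\le2r$. Also $g_N(x,y)=0$ for $N\le r$, and $2r\sum_{N>r}N^{-2}\le2$. Hence the series below converges, and
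$$
H(x,y):=2+\sum_{N\ge1}\frac{R_N-g_N(x,y)}{N^2}\ \ge\ \sum_{N\le r}\frac{R_N}{N^2}.
$$
If $G$ is bipartite, the Lemma finishes the proof.

Otherwise, consider the graph $\widetilde G$ with vertices $(x,i)$, $i\in\{0,1\}$, and edges $(x,i)\sim(z,1-i)$ for $x\sim z$. It is connected and bipartite. Root it at $(o,0)$, and let $\ell$ be the distance from $(o,0)$ to $(o,1)$.

The function $(x,i)\mapsto g_N(x,o)/R_N$ equals $1$ at the root and vanishes at distance at least $N+\ell$ from it. Its Dirichlet energy is $2/R_N$. Dirichlet's principle says that effective conductance is the minimal energy of such a function, so $\widetilde R_{N+\ell}\ge R_N/2$. Thus the bipartite case applies to $\widetilde G$. Projecting the two walks to $G$ proves the theorem. ∎

## 4. Three walks

Chen and Chen's second result also has a short proof.

**Theorem 3** ([4, Theorems 1.2 and 3.1]). *If $\sum_{|i|\le n}f(i)=O(n)$, then three independent simple random walks on $\mathrm{Comb}(\mathbb Z,f)$, started at the same vertex, almost surely all meet infinitely often. In particular, by the law of large numbers, this holds for almost every i.i.d. profile with finite mean.*

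As in [4], we use one standard estimate. On any infinite connected graph of bounded degree, the transition probabilities satisfy
$$p_t(x,y)\le \frac{C}{\sqrt{t+1}}\qquad\text{for all }x,y,t.$$
See [12, §14] or [6, Section 2].

*Proof.* Let $o=(0,0)$. Let $A_t$ be the event that the three walks meet at time $t$, and let $A=\{A_t\text{ occurs infinitely often}\}$. For every $x$,
$$\mathbf P_{x,x,x}(A_t)=\sum_y p_t(x,y)^3\le \frac{C^2}{t+1}.$$

For a lower bound, start at $o$ and let $t\ge1$. The process $u(X_t)$ is a martingale with steps of size at most $1$, so $\mathbf E_o\,u(X_t)^2\le t$. Thus with probability at least $3/4$, $X_t$ lies in $\{|u|\le2\sqrt t\}$. This set has $O(\sqrt t)$ vertices, so Hölder's inequality gives $\mathbf P_{o,o,o}(A_t)\ge c/t$ for some $c>0$.

Fix $s\ge1$. The strong Markov property at the first meeting at or after time $s$ gives
$$
\sum_{t=s}^n\frac ct\ \le\ \mathbf E_{o,o,o}\sum_{t=s}^n\mathbf 1_{A_t}\ \le\ \mathbf P_{o,o,o}\Bigl(\bigcup_{t\ge s}A_t\Bigr)\sum_{t=0}^n\frac{C^2}{t+1}.
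$$
Letting $n\to\infty$ and then $s\to\infty$, we get $q:=\mathbf P_{o,o,o}(A)\ge c/C^2>0$.

Since $\breve f(n)=O(n)$, Theorem 1 applies. So a walk from any vertex at even distance from $o$ can be coupled to agree eventually with a walk from $o$: run them independently until they collide, and together afterwards. Three independent such couplings show that $\mathbf P_{x,y,z}(A)=q$ whenever $x,y,z$ are at even distance from $o$.

Consequently, under $\mathbf P_{o,o,o}$, the conditional probability of $A$ given the first $2t$ steps equals $q$ for every $t$. Lévy's zero–one law forces $q\in\{0,1\}$, so $q=1$. This settles all starting vertices at even distance from $o$. The others follow by taking one step. ∎
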